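\documentclass[notitlepage,prd,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\slashed{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Parity anomaly in all even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the parity anomaly of massless Dirac fermions with bag boundary conditions on a compact spin manifold of any even dimension. The metric, the shape of the boundary and the gauge bundle are arbitrary. When the bag condition has the same sign on all boundary components, the anomaly is exactly a $\theta$ term with $\theta=\pm\pi/2$ plus the integral of a universal boundary form. For unequal signs we obtain the $\eta$ invariant up to an even integer. The boundary form is generated by a single Riccati equation in the Moyal algebra. We sum its part quadratic in the extrinsic curvature in terms of a Bessel function and give all its terms up to dimension ten. As a consequence, the anomaly is conformally invariant in every even dimension.
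\end{abstract}
\maketitle

\section{Introduction}

The phase of a fermion determinant is fixed by the spectral asymmetry of the Dirac operator. On closed odd-dimensional manifolds this is the origin of the parity anomaly \cite{NS,ADM}. In even dimensions the asymmetry of a massless operator needs a boundary. Kurkov and Vassilevich \cite{KV1} found that bag boundary conditions on a flat four-manifold induce an abelian Chern-Simons term of level $\pm\frac14$. They computed the variation of the action, and obtained the action itself for trivial bundles and for stationary fields.

This result has been extended in two directions. In four dimensions, curved backgrounds were treated in \cite{KV2}, where a term with the extrinsic curvature appeared whose coefficient differs from the one in the Pontryagin density. Chiral bag conditions were studied in \cite{IKV}. In arbitrary even dimension, Ivanov and Vassilevich \cite{IV} showed that the variation of the $\eta$ invariant is half of that of the boundary Dirac operator; see also \cite{GS,BSW}. They assumed a product structure near the boundary, which excludes extrinsic curvature, and they left an integration constant undetermined. The method of \cite{KV2} does not easily remove this assumption. In dimension $m$ it requires the heat kernel coefficient $a_{m+1}$ for mixed boundary conditions, and $a_5$ already has about 150 terms.

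Here we compute the anomaly in every even dimension without the product assumption, and we fix the constant. The result is given by Eqs.\ (\ref{main}) and (\ref{mixed}). The new object in them is the boundary form $\Omega$, defined in (\ref{Omega}) and evaluated in (\ref{bessel}) and (\ref{seven}). We use no tabulated heat kernel coefficients. We reduce the problem to the Dirichlet-to-Neumann operators and apply Getzler's rescaling \cite{Get} to their symbols, in a form close to that of \cite{Ponge}. A rescaling near a non-product boundary was used earlier, for analytic torsion, in \cite{BM}.

Section \ref{sec:set} fixes the conventions. In Sec.\ \ref{sec:par} we find how the anomaly changes when the geometry is deformed to a product near the boundary. The product case is solved in Sec.\ \ref{sec:prod}. Section \ref{sec:expl} contains explicit formulas, their consequences and a comparison with known results, and Sec.\ \ref{sec:con} concludes. The coefficients of $\Omega$ are computed in Appendix \ref{app}.

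\section{The set-up}\label{sec:set}

Let $\M$ be a compact connected Riemannian spin manifold of even dimension $m$, with smooth nonempty boundary $\Sigma=\bigcup_\alpha\Sigma_\alpha$ and inward unit normal $n$. The spinors are twisted by a Hermitian bundle with a unitary connection, whose anti-Hermitian curvature two-form is $F$. With $c^\mu=\ii\gamma^\mu$ and $\gamma_*=\ii^{m/2}c^1\cdots c^m$, the Dirac operator and the bag conditions are
\begin{equation}
\D=c^\mu\nabla_\mu ,\qquad c^n\gamma_*\psi=\varepsilon_\alpha\psi\ \text{ on }\Sigma_\alpha,\qquad \varepsilon_\alpha=\pm1 .\label{bag}
\end{equation}
For $m=4$ one has $\gamma_*=-\gamma^5$, and $\varepsilon_\alpha$ is the same as in \cite{KV1}. Let $\eta(\D)$ be the value at $\nu=0$ of the continuation of $\sum_{\lambda\ne0}\mathrm{sgn}(\lambda)|\lambda|^{-\nu}$, where $\lambda$ runs over the eigenvalues. The parity anomaly is \cite{ADM,KV1}
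\begin{equation}
W^{\rm odd}=\tfrac{\ii\pi}2\,\eta(\D).
\end{equation}
We also write $\bar\eta=\eta+\dim\ker$. Conjugation by $\gamma_*$ shows that reversing all $\varepsilon_\alpha$ reverses the spectrum.

The problem (\ref{bag}) is self-adjoint and strongly elliptic, and $\eta(\D)$ is finite \cite{GS,GK}. Consider a smooth family of self-adjoint Dirac type operators with fixed boundary conditions (\ref{bag}). Then $\bar\eta$ is smooth modulo 2, it is smooth where the operator is invertible, and \cite{APS,GS,KV2}
\begin{equation}
\dot{\bar\eta}=-\frac2{\sqrt\pi}\times\Bigl[\text{coefficient of }t^{-1/2}\text{ in }\Tr\bigl(\dot\D e^{-t\D^2}\bigr)\text{ as }t\to+0\Bigr].\label{var}
\end{equation}
Since $m$ is even, this coefficient has no bulk part. It is the integral of a local density on $\Sigma$.

In a collar of $\Sigma$ the metric is $\dd x^2+h(x)$. We identify the fibres by parallel transport in $x$ and multiply the spinors by $(\det h(x)/\det h(0))^{1/4}$. On the chiral components $\psi_\pm$ we then have \cite{BGM}
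\begin{equation}
\D=\begin{pmatrix}0&D_-\\ D_+&0\end{pmatrix},\qquad D_\pm=\pm\partial_x+B(x),\qquad \psi_-=\varepsilon_\alpha\psi_+\ \text{ on }\Sigma_\alpha .\label{collar}
\end{equation}
Here $B(x)=\hat c^a\nabla_a$ is the twisted Dirac operator of the level surface, conjugated by the same density factor. We write $B=B(0)$, and $B_\alpha$ for its restriction to $\Sigma_\alpha$. The boundary is oriented so that $(-n,e_1,\dots,e_{m-1})$ is positive. Then
\begin{equation}
\tr(\hat c^1\cdots\hat c^{m-1})=2^{m/2-1}(-\ii)^{m/2},\label{trc}
\end{equation}
and all other odd monomials in distinct $\hat c^a$ are traceless.

Let $\omega_{\mu\nu}=(e_\mu,\nabla e_\nu)$ and $\RR=\dd\omega+\omega\wedge\omega$. On $\Sigma$ we use the intrinsic curvature two-form $R_{ab}$, the extrinsic curvature one-form $K_a=\omega_{na}=K_{ab}e^b$, and its covariant exterior derivative $\rho_a=\dd^\nabla K_a$. Wedge signs are omitted from now on. The Gauss-Codazzi equations read
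\begin{equation}
\RR_{ab}=R_{ab}-K_aK_b,\qquad \RR_{na}=\rho_a .\label{gauss}
\end{equation}
Matrix notation is used for contractions, as in $K\rho=K_a\rho_a$ and $KRK=K_aR_{ab}K_b$. Note that $K_aK_a=0$. We put
\begin{equation}
\widehat A(R)={\det}^{1/2}\frac{R/2}{\sinh(R/2)},\qquad \ch F=\tr e^{-F},\qquad C_m=(2\pi\ii)^{-m/2}.
\end{equation}

Finally, we deform the geometry to a product. Let $0\le\chi(x)\le1$ be a cutoff supported in the collar and equal to 1 near $x=0$, and let $\phi_s(x)=x-(1-s)x\chi(x)$ for $0\le s\le1$. Replace $x$ by $\phi_s(x)$ in $h$ and in the gauge field. The resulting operator $\D_s$ has the form (\ref{collar}) with $B(\phi_s(x))$, so its Hilbert space and domain do not depend on $s$. We have $\D_1=\D$, while $\D_0$ is a product near $\Sigma$. On $\Sigma$ the quantities $B$, $R$ and $F$ stay fixed, and $(K,\rho)$ becomes $(sK,s\rho)$.

\section{Parity anomaly}\label{sec:par}

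We now compute $\dd\bar\eta(\D_s)/\dd s$. By locality of (\ref{var}), each $\Sigma_\alpha$ contributes a separate term, which is odd in $\varepsilon_\alpha$. We may therefore deform one collar at a time and take all $\varepsilon_\alpha=1$ during the computation. A dot denotes $\partial_s$, and the index $s$ is suppressed.

\subsection{Reduction to the boundary}

For $z>0$ let $P_\pm f$ be the solution of $(D_\mp D_\pm+z)\psi_\pm=0$ with boundary value $f$. Define
\begin{equation}
N_\pm f=-\partial_xP_\pm f\big|_\Sigma,\qquad Q_\pm=N_\pm\mp B,\qquad N=\tfrac12(N_++N_-),\qquad Y=\tfrac12(N_--N_+).
\end{equation}
The Dirichlet-to-Neumann operators $N_\pm$ are classical pseudodifferential operators with parameter, with principal symbol $(|\xi|^2+z)^{1/2}$. The operator $X=P_-^*\dot D_+P_+$ belongs to the same calculus, in which each $z$-derivative lowers the order by two \cite{BFK}.

Green's formula gives
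\begin{equation}
(f,Q_\pm f)=\|D_\pm P_\pm f\|^2+z\|P_\pm f\|^2 .\label{energy}
\end{equation}
Thus $Q_\pm$ and $N=\frac12(Q_++Q_-)$ are positive and invertible. The operators $D_\pm$ map solutions of one second order equation to solutions of the other. Comparing boundary values, we find
\begin{equation}
D_+P_+=-P_-Q_+,\qquad D_-P_-=P_+Q_-,\qquad\text{and hence}\qquad Q_+Q_-=Q_-Q_+=z .\label{inter}
\end{equation}
In particular, $N$ commutes with $Q_\pm$.

The boundary conditions for $\D^2$ are $\psi_+=\psi_-$ and $\partial_x(\psi_++\psi_-)=0$. Let $G$ be the Dirichlet inverse of $\D^2+z$ and $Pf=(P_+f,P_-f)$. The sum of the normal derivatives of the two components of $G\varphi$ is $P^*\varphi$. Therefore
\begin{equation}
(\D^2+z)^{-1}=G+P(2N)^{-1}P^* .
\end{equation}
We write $\simeq$ for an equality of traces that holds after the operators have been differentiated sufficiently many times in $z$. They are then of trace class, and cyclic permutations are allowed. Since $\dot\D G$ is off-diagonal,
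\begin{equation}
\Tr\bigl(\dot\D(\D^2+z)^{-1}\bigr)\simeq\tfrac12\Tr\bigl((X+X^*)N^{-1}\bigr).\label{krein}
\end{equation}

The section $P_\pm f$ minimizes the right hand side of (\ref{energy}) at fixed boundary value, so its own variation does not contribute to $\dot Q_\pm$. With (\ref{inter}) this gives
\begin{equation}
\dot Q_+=-X^*Q_+-Q_+X,\qquad \dot Q_-=XQ_-+Q_-X^* .
\end{equation}
As $2\dot Y=\dot Q_--\dot Q_+$, we obtain $\Tr(\dot YN^{-2})\simeq\Tr((X+X^*)N^{-1})$. The Laplace transform takes $t^{-1/2}$ to $\sqrt\pi z^{-1/2}$, and this power survives differentiation in $z$. Hence (\ref{var}) and (\ref{krein}) yield
\begin{equation}
\dot{\bar\eta}=-\frac1\pi\times\Bigl[\text{coefficient of }z^{-1/2}\text{ in }\Tr(\dot YN^{-2})\text{ as }z\to\infty\Bigr].\label{bvar}
\end{equation}

To find the symbols of $N$ and $Y$, remove the strip $[0,x)$ from the collar and let $N_\pm(x)$ be the operators for the remaining manifold. A solution obeys $\partial_x\psi_\pm=-N_\pm(x)\psi_\pm$. Differentiating once more gives the usual Riccati equation \cite{LU}, which here is $N_\pm^2-\partial_xN_\pm=B^2\mp\partial_xB+z$. Equivalently,
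\begin{equation}
N^2+Y^2-\partial_xN=B^2+z,\qquad NY+YN-\partial_xY=\partial_xB .\label{ric}
\end{equation}

\subsection{Rescaling}

Fix a point of $\Sigma$ and take normal coordinates $y$ centered there. Choose frames that are parallel along the radial lines in $\Sigma$, and then along $x$. Expand the homogeneous components of all symbols in Taylor series in $(x,y)$, and treat the $\hat c^a$ as generators of the abstract Clifford algebra. Assign weight $+1$ to $\xi$, $\sqrt z$ and $\hat c^a$, and weight $-1$ to $x$ and $y$.

Each term of the composition formula for symbols has equally many $\xi$- and $y$-derivatives. The weight of a product is thus at most the sum of the weights. The parts of top weight compose by the same formula, with $\hat c^a$ replaced by the one-form $e^a$.

By the pair symmetry of the Riemann tensor, the top parts of $[\nabla_a,\nabla_b]$ and $[\partial_x,\nabla_a]$ are $-\frac12R_{ab}$ and $-\frac12\rho_a$. In our frames $\nabla_a$ therefore has weight one and top part $\ii p_a$, where
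\begin{equation}
p_a=\xi_a-\tfrac\ii4R_{ab}y^b+\tfrac\ii2\rho_ax .
\end{equation}
By the Lichnerowicz formula, $B(x)^2$ has weight two and top part $p^2+F$.

Since $\partial_xe_a=K_{ab}e_b$, the operator $\partial_xB$ is $\hat c^aK_{ab}\nabla_b$ plus a matrix. The only term of this matrix that could have Clifford degree three is $-\frac14\RR_{bc}(n,e_a)\hat c^a\hat c^b\hat c^c$. The first Bianchi identity reduces it to degree one at every point. Thus $\partial_xB$ also has weight two, and its top part is $\ii K\cdot p$.

Equations (\ref{ric}) determine the homogeneous components of $N$ and $Y$ recursively from their principal symbols. Each step uses composition, one $x$-derivative, and division by the scalar $2(h^{ij}\xi_i\xi_j+z)^{1/2}$. By induction, $N$ is Clifford even, $Y$ is Clifford odd, and both have weight at most one. Their top parts are the unique solution of the top part of (\ref{ric}) with these principal symbols.

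On functions of $p$, the derivative $\partial_x$ acts as $\frac\ii2\rho\cdot\partial$, where $\partial_a=\partial/\partial p_a$. Composition becomes the Moyal product
\begin{equation}
f\star g=f\exp\bigl(\tfrac14R_{ab}\overleftarrow\partial_a\overrightarrow\partial_b\bigr)g .
\end{equation}
The form $F$ commutes with everything else and only shifts $z$, so we set it to zero for the moment. Keeping the letters $N$ and $Y$ for the top parts, we have
\begin{equation}
N\star N+Y\star Y-\tfrac\ii2\rho\cdot\partial N=p^2+z,\qquad
N\star Y+Y\star N-\tfrac\ii2\rho\cdot\partial Y=\ii K\cdot p .\label{model}
\end{equation}

This system reduces to one equation. Let $*$ be the Moyal product built from the bulk curvature $\RR_{ab}$ in place of $R_{ab}$. Since $(K\cdot\partial)^2=0$, Eq.\ (\ref{gauss}) gives $f*g=f\star g-\frac14(K\cdot\partial f)\star(K\cdot\partial g)$ for even forms $f$ and $g$. Define $N$ and $Y$ by
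\begin{equation}
N*N-\tfrac\ii2\rho\cdot\partial N=p^2+z,\qquad Y=\tfrac\ii2K\cdot\partial N ,\label{master}
\end{equation}
where the part of $N$ of form degree zero is $w=(p^2+z)^{1/2}$. Then the first equation of (\ref{model}) holds, and applying $\frac\ii2K\cdot\partial$ to it gives the second. Equation (\ref{master}) is solved degree by degree, by dividing by $2w$. Its solution is a finite sum of polynomials in $p$ times powers of $w$.

It remains to take the trace in (\ref{bvar}). The symbol of $\dot YN^{-2}$ is odd and has weight at most $-1$. By (\ref{trc}), only its part of Clifford degree $m-1$ has a trace. At $x=y=0$ this part has order at most $-m$ in $(\xi,\sqrt z)$. The term of order $-m$ is the one that gives $z^{-1/2}$ after integration over $\xi$, and it is contained in the top part $H=\dot Y\star(N\star N)^{-1}$. Here and below the inverse refers to $\star$.

For a polynomial $\mathcal P$ and $q>0$ define
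\begin{equation}
\bigl\langle\mathcal P(p)\,w^{-2q}\bigr\rangle=\frac1{\Gamma(q)}\int\frac{\dd^{m-1}p}{\pi^{(m-1)/2}}\,\mathcal P(p)\,e^{-p^2}.\label{avg}
\end{equation}
This functional vanishes on $p$-derivatives, so that $\langle f\star g\rangle=\langle fg\rangle$. A term $\mathcal Pw^{-2q}$ of $H$ with form degree $j$ has $\deg\mathcal P-2q=-1-j$. Restoring $F$ and using $w^{-2q}=\Gamma(q)^{-1}\int_0^\infty t^{q-1}e^{-tw^2}\dd t$, we get
\begin{equation}
\int\dd^{m-1}p\,\frac{\mathcal P}{(p^2+z+F)^{q}}=\pi^{(m-1)/2}\bigl\langle\mathcal Pw^{-2q}\bigr\rangle\int_0^\infty\dd t\,t^{(j-m)/2}e^{-t(z+F)} .
\end{equation}
In total form degree $m-1$ the power of $t$ is always $-\frac12$. With (\ref{trc}) and the measure factor $(2\pi)^{1-m}$, Eq.\ (\ref{bvar}) becomes $\dot{\bar\eta}=-C_m\int_\Sigma\langle H\rangle\ch F$.

Let $N_s$ solve (\ref{master}) with $\RR_{ab}=R_{ab}-s^2K_aK_b$ and with $s\rho$ in place of $\rho$. Define the boundary form
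\begin{equation}
\Omega=-\frac\ii2\int_0^1\dd s\,\Bigl\langle\partial_s\bigl(sK\cdot\partial N_s\bigr)\,(N_s\star N_s)^{-1}\Bigr\rangle .\label{Omega}
\end{equation}
Integrating over $s$ and restoring the signs, we arrive at
\begin{equation}
\bar\eta(\D)-\bar\eta(\D_0)=C_m\sum_\alpha\varepsilon_\alpha\int_{\Sigma_\alpha}\Omega\,\ch F\pmod 2 .\label{diff}
\end{equation}
The equality is exact if all $\D_s$ are invertible.

\section{Product configurations}\label{sec:prod}

Let $\mathcal I$ be the integral over $\M$ of the index density of $\D_0$. The Chern-Weil transgression formula \cite{EGH} expresses it through the original fields:
\begin{equation}
\mathcal I=C_m\int_\M\widehat A(\RR)\ch F-C_m\int_\Sigma\mathcal T\ch F .\label{I}
\end{equation}
Here $\mathcal T$ is the Chern-Simons form of $\widehat A$ for the path of connections $\nabla^\Sigma+s\vartheta$, $0\le s\le1$, on $T\M|_\Sigma$. The only nonzero components of $\vartheta$ are $\vartheta_{na}=-\vartheta_{an}=K_a$.

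\subsection{Equal signs}

Let all $\varepsilon_\alpha=1$. For every $s$, Green's formula gives
\begin{equation}
\mathrm{Re}\,(\D_s\psi,\gamma_*\psi)=\|\psi_+\|^2_{L^2(\Sigma)} .\label{pos}
\end{equation}
A zero mode thus vanishes on $\Sigma$, and then everywhere by unique continuation. So all $\D_s$ are invertible, a known property of bag conditions \cite{WD}.

To compute $\eta(\D_0)$ we add a large mass. The idea of reading off an index density from the $\eta$ invariant of a massive operator is taken from \cite{FOY}. Put $L_\mu=\D_0+\mu\gamma_*$ with $\mu\ge0$. By (\ref{pos}),
\begin{equation}
\|L_\mu\psi\|^2\ge\|\D_0\psi\|^2+\mu^2\|\psi\|^2 ,\label{gap}
\end{equation}
so $L_\mu$ is invertible too.

We replace the heat kernel of $L_\mu^2$ by that of a half-cylinder near $\Sigma$, and by that of the closed double of $\M$ elsewhere. For $t\le1$ the error in the traces below is $O((1+\mu)^le^{-c/t})$, with $l$ and $c>0$ independent of $\mu$. This follows from the finite propagation argument of \cite{CGT}. Indeed, the normal current vanishes on $\Sigma$, so the wave group of $L_\mu$ has unit speed for every $\mu$, and the constants in the elliptic estimates grow polynomially in $\mu$.

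On the double, $L_\mu^2=\D_0^2+\mu^2$ and the local index theorem applies \cite{BGV}. On the half-cylinder, $L_\mu^2=-\partial_x^2+B^2+\mu^2$. The combination $\psi_+-\psi_-$ obeys the Dirichlet condition, and $\psi_++\psi_-$ obeys the Robin condition $(\partial_x-\mu)(\psi_++\psi_-)=0$. Both $\gamma_*$ and $c^n\partial_x$ are off-diagonal in this splitting and drop out of the traces.

The term with $B$ gives $e^{-t\mu^2}\Tr(Be^{-tB^2})$ times the $x$-integral of the difference of the Robin and Dirichlet kernels on the diagonal. This integral lies in $[0,\frac12]$, because the Robin kernel lies between the Dirichlet and Neumann ones. Also, $\Tr(Be^{-tB^2})=O(t^{1/2})$ by \cite{BF}. Up to the error above, and uniformly in $\mu$, we have
\begin{equation}
\Tr\bigl(\gamma_*e^{-tL_\mu^2}\bigr)=e^{-t\mu^2}\bigl(\mathcal I+O(t)\bigr),\qquad
\Tr\bigl(L_\mu e^{-tL_\mu^2}\bigr)=e^{-t\mu^2}\bigl(\mu\,\mathcal I+O(\mu t)+O(t^{1/2})\bigr).
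\end{equation}

The first trace has no $t^{-1/2}$ term, so $\eta(L_\mu)$ is independent of $\mu$ by (\ref{var}). The second formula shows that
\begin{equation}
\eta(L_\mu)=\frac1{\sqrt\pi}\int_0^\infty\dd t\,t^{-1/2}\Tr\bigl(L_\mu e^{-tL_\mu^2}\bigr)
\end{equation}
converges, and that the part with $t\le1/\mu$ tends to $\mathcal I$ as $\mu\to\infty$. By (\ref{gap}) and the min-max principle, the trace is bounded in modulus by $t^{-1/2}e^{-t\mu^2/2}\Tr e^{-t\D_0^2/2}$. The part with $t\ge1/\mu$ therefore tends to zero. Hence $\eta(\D_0)=\mathcal I$.

Together with (\ref{diff}) and (\ref{I}) this proves our main formula. If all $\varepsilon_\alpha$ equal $\varepsilon$, then
\begin{equation}
\boxed{\ \eta(\D)=\frac{\varepsilon}{(2\pi\ii)^{m/2}}\left[\int_\M\widehat A(\RR)\,\ch F+\int_\Sigma(\Omega-\mathcal T)\,\ch F\right].\ }\label{main}
\end{equation}
This is an equality of real numbers, valid in every topological sector.

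\subsection{Unequal signs}

We change one sign $\varepsilon_\alpha$ in $\D_0$ by rotating the boundary condition, as in the gluing arguments of \cite{Bunke}. Add to $\M$ a disjoint cylinder $\Sigma_\alpha\times[0,1]$ with the condition $\psi_-=-\psi_+$ at $x=1$. Near $x=0$ the fields on $\M$ and on the cylinder form a doublet. Impose there
\begin{equation}
\psi_-=O_\varphi\,\mathrm{diag}(-1,1)\,O_\varphi^{-1}\psi_+ ,
\end{equation}
where $O_\varphi$ rotates the doublet by the angle $\varphi\in[0,\pi/2]$. This path exchanges the two signs. Conjugation by $O_{\varphi\chi(x)}$, with a cutoff $\chi$ supported in the product collar, makes the domain independent of $\varphi$. It changes the operator by a matrix supported away from the boundary. By (\ref{var}), the total $\bar\eta$ is constant modulo 2.

Let $\lambda$ run over the spectrum of $B_\alpha$. With the sign $+$ at $x=0$, the cylinder has the eigenvalues $\pm(\lambda^2+\pi^2(j+\frac12)^2)^{1/2}$, $j\ge0$, so its $\bar\eta$ is zero. With the sign $-$, it has the eigenvalues $\pm(\lambda^2+\pi^2j^2)^{1/2}$, $j\ge1$, and $-\lambda$. Its $\bar\eta$ is then $-\bar\eta(B_\alpha)$ modulo 2. So changing $\varepsilon_\alpha$ from $+1$ to $-1$ adds $-\bar\eta(B_\alpha)$ to $\bar\eta(\D_0)$. With (\ref{diff}), for arbitrary signs,
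\begin{equation}
\bar\eta(\D)=\mathcal I-\sum_{\varepsilon_\alpha=-1}\bar\eta(B_\alpha)+C_m\sum_\alpha\varepsilon_\alpha\int_{\Sigma_\alpha}\Omega\,\ch F\pmod2 .\label{mixed}
\end{equation}
The omitted even integer is twice the spectral flow along the paths we have used.

\section{Explicit formulas and consistency checks}\label{sec:expl}

\subsection{The boundary form}

By construction, $\Omega$ is a polynomial in the traces $\tr R^j$ and the chains $KR^jK$, $KR^j\rho$ and $\rho R^j\rho$. Its coefficients are rational and independent of $m$. The Moyal square and the Moyal inverse of an even form contain only even powers of the curvature that defines the product. Also, a term of order $j$ in $\rho$ in $N_s$ has parity $(-1)^j$ in $p$. Only odd orders in $\rho$ therefore survive in (\ref{Omega}), and $\Omega$ has components of degrees $3,7,11,\dots$ only. The form $\mathcal T$ is a polynomial of the same kind, with the same degrees.

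In Appendix \ref{app} we show that the part of $\Omega$ quadratic in $(K,\rho)$ is, in all dimensions,
\begin{equation}
\Omega_2=\widehat A(R)\;K\,\frac{\cosh u-I_0(u)}{8u\sinh u}\,\rho,\qquad u=\frac R2 ,\label{bessel}
\end{equation}
where $I_0$ is the modified Bessel function. Up to forms of degree eleven, the full expressions are
\begin{align}
\Omega&=\widehat A(R)\left[\frac{K\rho}{32}-\frac{KR^2\rho}{2048}+\frac{47\,(K\rho)(\rho\rho)}{61440}-\frac{(K\rho)(KRK)}{3072}\right],\label{seven}\\
\mathcal T&=\widehat A(R)\left[\frac{K\rho}{24}-\frac{KR^2\rho}{1440}+\frac{7\,(K\rho)(\rho\rho)}{5760}-\frac{(K\rho)(KRK)}{1920}\right].\label{Tseven}
\end{align}
These formulas make (\ref{main}) and (\ref{mixed}) explicit for all $m\le10$. For example, take $m=6$, equal signs, and a $U(1)$ field with $F=\ii f$. Then
\begin{equation}
W^{\rm odd}=-\frac{\ii\varepsilon}{96\pi^2}\left[\int_\M\Bigl(f^3+\tfrac18f\tr\RR^2\Bigr)+\frac1{16}\int_\Sigma f\,K_a\,\dd^\nabla K_a\right].
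\end{equation}

In degree three $\Omega=\frac34\mathcal T$. One might therefore expect $\Omega$ to be an average over $s$ of the Chern-Simons forms of $\nabla^\Sigma+s\vartheta$. Any such average multiplies all quadratic terms of $\mathcal T$ by the same number. The ratio for $KR^2\rho$ is $\frac{45}{64}$, so this expectation fails in degree seven.

\subsection{Conformal invariance}

Under an infinitesimal Weyl transformation, the frame components on $\Sigma$ change by
\begin{equation}
\delta K_a=v\,e^a,\qquad\delta\rho_a=\zeta\,e^a,\qquad\delta R_{ab}=\zeta_ae^b-\zeta_be^a ,
\end{equation}
with some function $v$ and one-forms $\zeta$, $\zeta_a$. In the variation of a chain or a trace, the factor $e^a$ is contracted with a neighbouring $K$, $\rho$ or $R$. All three contractions vanish:
\begin{equation}
e^aK_a=0,\qquad e^a\rho_a=0,\qquad R_{ab}e^b=0 .\label{null}
\end{equation}
Thus $\Omega$ and $\mathcal T$ are pointwise conformally invariant, and so is $\widehat A(\RR)$. By (\ref{main}), the anomaly is conformally invariant in every even dimension. This extends the four-dimensional observation of \cite{KV2}. It holds for unequal signs too: $\bar\eta(B_\alpha)$ is conformally invariant \cite{APS}, and so is $\dim\ker\D$, which excludes jumps in (\ref{mixed}).

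Every monomial of $\Omega$ and $\mathcal T$ has odd degree, so it contains a chain $KR^j\rho$. Such chains vanish if $\Sigma$ is umbilic, by (\ref{null}). They also vanish if $\M$ is locally conformally flat near $\Sigma$, since $\rho=0$ in a flat metric. In both cases (\ref{main}) is a pure $\theta$ term with $\theta=\pm\pi/2$.

\subsection{Relation to earlier results}

For a flat four-manifold with equal signs and a $U(1)$ field, Eq.\ (\ref{main}) gives $W^{\rm odd}=\frac{\ii\varepsilon}{16\pi}\int_\M f^2$ for any bundle. If $f=\dd A$ globally, Stokes' theorem turns this into
\begin{equation}
W^{\rm odd}=-\frac{\ii\varepsilon}{16\pi}\int_\Sigma\dd^3y\,\sqrt h\,\epsilon^{nabc}A_a\partial_bA_c ,
\end{equation}
which is the level $\frac14$ action of \cite{KV1}.

On a curved four-manifold, the term $K\rho/32$ in $\Omega$ contributes
\begin{equation}
-\frac{\ii}{256\pi}\sum_\alpha\varepsilon_\alpha\int_{\Sigma_\alpha}\dd^3y\,\sqrt h\,\epsilon^{nabc}K_{ad}\nabla_cK_{bd}
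\end{equation}
to $W^{\rm odd}$. Both the sign and the coefficient agree with \cite{KV2}, where this term was obtained from $a_5$.

For a product collar, the Atiyah-Patodi-Singer theorem \cite{APS} says that $\mathcal I-\frac12\bar\eta(B)$ is an integer. The variation of (\ref{mixed}) is then $\frac12\sum_\alpha\varepsilon_\alpha\,\delta\bar\eta(B_\alpha)$, as found in \cite{IV}. The same theorem shows that (\ref{main}) and (\ref{mixed}) agree when all $\varepsilon_\alpha=-1$.

\section{Conclusions}\label{sec:con}

We have obtained the parity anomaly for bag boundary conditions in all even dimensions, for arbitrary metrics and gauge bundles. The formula (\ref{main}) for equal signs is exact. The formula (\ref{mixed}) for unequal signs leaves an even integer open, which cannot be local because it jumps when an eigenvalue crosses zero. The whole effect of a non-product boundary is carried by the form $\Omega$. We have evaluated it completely for $m\le10$, and to second order in the extrinsic curvature for all $m$. Any other coefficient follows from (\ref{master}) and (\ref{Omega}) in finitely many algebraic steps.

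The computation closes because $\dot YN^{-2}$ is odd in the boundary Clifford algebra, so that only its part of top degree has a trace. A chiral phase in the boundary condition spoils this property, and we have not treated that case.

\appendix
\section{Evaluation of the boundary forms}\label{app}

To remove the factors of $\ii$, put $k=\ii K$ and $r=\frac\ii2\rho$. We abbreviate
\begin{equation}
f'=r\cdot\partial f,\quad\kappa=k\cdot p,\quad\sigma=r\cdot p,\quad
a=k\cdot r=-\tfrac12K\rho,\quad b=r\cdot r=-\tfrac14\rho\rho,\quad\beta=kRk=-KRK .
\end{equation}
Let $\mathcal N$ count the total degree in $k$ and $r$. By (\ref{Omega}), the part of $\Omega$ with $\mathcal N=j$ is
\begin{equation}
\Omega_j=-\frac1j\bigl\langle(\mathcal NY)(N\star N)^{-1}\bigr\rangle_j .\label{Oj}
\end{equation}
Since $k\cdot k=0$, the only monomials of form degree at most seven outside $\Omega_2$ are $ab$ and $a\beta$.

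\subsection{The quadratic part}

In this subsection all products of symbols are $\star$ products. Expand $N=W+N_1+\dots$ and $Y=Y_1+Y_2+\dots$ in $\mathcal N$. From (\ref{model}), $W^2=p^2+z$ and
\begin{equation}
\{W,W'\}=2\sigma,\qquad\{W,N_1\}=W',\qquad\{W,Y_1\}=\kappa,\qquad\{W,Y_2\}=Y_1'-\{N_1,Y_1\}.
\end{equation}
Equation (\ref{Oj}) reads $-2\Omega_2=\langle2Y_2W^{-2}-Y_1W^{-2}W'W^{-2}\rangle$. Cyclicity and integration by parts give
\begin{equation}
\langle2Y_2W^{-2}\rangle=\langle\{W,Y_2\}W^{-3}\rangle=-\bigl\langle Y_1\bigl((W^{-3})'+\{N_1,W^{-3}\}\bigr)\bigr\rangle=2\langle Y_1W^{-2}W'W^{-2}\rangle .
\end{equation}
In the last step we used $\{N_1,W^{-3}\}=W^{-1}W'W^{-3}-W^{-2}W'W^{-2}+W^{-3}W'W^{-1}$. Let $w_1$ and $w_2$ denote left and right multiplication by $W$. Then
\begin{equation}
\Omega_2=-\Bigl\langle\kappa\,\frac1{w_1^2w_2^2(w_1+w_2)^2}\,\sigma\Bigr\rangle .\label{O2}
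\end{equation}

With $t=t_1+t_2$ and $\tau=(t_2-t_1)/t$, we have
\begin{equation}
\frac1{w_1^2w_2^2(w_1+w_2)^2}=\int_0^\infty\!\!\int_0^\infty\dd t_1\dd t_2\;t\,\Phi(\tau)\,e^{-t_1w_1^2-t_2w_2^2},\qquad\Phi(\tau)=\frac1\pi\int_{|\tau|}^1\arcsin v\,\dd v .\label{lap}
\end{equation}
To see this, write $(w_1+w_2)^{-2}=\int_0^\infty xe^{-x(w_1+w_2)}\dd x$ and use $e^{-xw}=\int_0^\infty x(4\pi t^3)^{-1/2}e^{-x^2/4t-tw^2}\dd t$. Thus $(w_1+w_2)^{-2}$ is the Laplace transform of $2\sqrt{t_1t_2}/(\pi t^2)$. This function equals $\partial_{t_1}\partial_{t_2}(t\Phi)=-(1-\tau^2)t^{-1}\partial_\tau^2\Phi$, and $t\Phi$ vanishes on both axes. This proves (\ref{lap}).

Mehler's formula \cite{BGV} gives the $\star$ exponential
\begin{equation}
e^{-p^2}_\star={\det}^{-1/2}(\cosh u)\,\exp\Bigl(-p\,\frac{\tanh u}{u}\,p\Bigr),\qquad u=\frac R2 .
\end{equation}
Its normalized integral is $\widehat A(R)$, and its covariance is $\frac12u\coth u$. The $\star$ product of $p_a$ and $p_b$ exceeds their ordinary product by $\frac12u_{ab}$, and $e_\star^{-tp^2}p\,e_\star^{tp^2}=e^{2tu}p$. Hence, for $t_1+t_2=1$,
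\begin{equation}
\int\frac{\dd^{m-1}p}{\pi^{(m-1)/2}}\;p_a\,e_\star^{-t_1p^2}p_b\,e_\star^{-t_2p^2}=\widehat A(R)\left(\frac{u\,e^{\tau u}}{2\sinh u}\right)_{ab}.
\end{equation}
The functional (\ref{avg}) is the normalized $p$-integral of the inverse Laplace transform in $z$, taken at $t=1$. Since $\dd t_1\dd t_2=\frac12t\,\dd t\,\dd\tau$, Eq.\ (\ref{O2}) becomes
\begin{equation}
\Omega_2=-\widehat A(R)\;k\left[\frac u{2\sinh u}\int_0^1\Phi(\tau)\cosh(\tau u)\,\dd\tau\right]r .
\end{equation}
Two integrations by parts, together with $\int_0^1(1-\tau^2)^{-1/2}\cosh(\tau u)\,\dd\tau=\frac\pi2I_0(u)$, show that the integral is $(\cosh u-I_0(u))/(2u^2)$. This proves (\ref{bessel}). The function in (\ref{bessel}) expands as $\frac1{32}(1-u^2/16+\dots)$, which gives the first two terms of (\ref{seven}).

\subsection{The terms without $R$}

At $R=0$ Eq.\ (\ref{master}) is the commutative equation $N^2-N'=w^2$. Then $\Omega$ is linear in $k$, so it is $a$ times a function of $b$. To find this function, replace $k$ by $r$. The integrand of (\ref{Oj}) becomes $\frac12\mathcal N(N')/N^2=\mathcal N\ln N$, and therefore
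\begin{equation}
\Omega|_{R=0}=-\frac ab\,\bigl\langle\ln(N/w)\bigr\rangle .
\end{equation}
With $v=\sigma/w$, the recursion gives
\begin{equation}
\frac Nw=1+\frac v{2w^2}+\frac{2b-5v^2}{8w^4}+\frac{15v^3-9bv}{8w^6}+\frac{-76b^2+884bv^2-1105v^4}{128w^8}+\dots
\end{equation}
The part of the logarithm even in $p$ is
\begin{equation}
\frac{b-3v^2}{4w^4}+\frac{-10b^2+123bv^2-159v^4}{16w^8}+\dots
\end{equation}
The Gaussian means of $\sigma^2$ and $\sigma^4$ are $b/2$ and $3b^2/4$. So $\langle\ln(N/w)\rangle=b/16-47b^2/7680+\dots$. This confirms the first term of (\ref{seven}) and gives the third.

\subsection{The term $a\beta$}

We need $N$ to first order in $r$ and to second order in the matrix $\RR_{ab}=R_{ab}+k_ak_b$. In this subsection $\RR$ denotes this tangential block. Put $T=\tr\RR^2$, $U=p\RR^2p$ and $Z=r\RR^2p$. The second order term of $f*g$ is $-\frac1{32}S(f,g)$, where $S(f,g)=\tr(\RR\,\partial^2\!f\,\RR\,\partial^2g)$ and $\partial^2$ is the Hessian.

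Write $N=w+n_1+n_2+n_3$, where $n_1=\sigma/(2w^2)$, $n_2$ is of order $\RR^2$, and $n_3$ is of order $r\RR^2$. Then
\begin{equation}
S(w,w)=\frac T{w^2}-\frac{2U}{w^4},\qquad S(w,n_1)=-\frac{2Z+\sigma T}{w^5}+\frac{5\sigma U}{w^7}.
\end{equation}
Equation (\ref{master}) gives $2wn_2=\frac1{32}S(w,w)$ and $2wn_3=n_2'-2n_1n_2+\frac1{16}S(w,n_1)$, that is,
\begin{equation}
n_2=\frac T{64w^3}-\frac U{32w^5},\qquad n_3=-\frac{\sigma T}{16w^6}-\frac{3Z}{32w^6}+\frac{\sigma U}{4w^8}.
\end{equation}
To first order in $R$, and with $\ell=kRp$,
\begin{equation}
T=-2\beta,\qquad U=2\kappa\ell,\qquad Z=a\ell+(rRk)\kappa .
\end{equation}
To this order $\mathcal Nn_j=jn_j$, and $(N\star N)^{-1}$ is the ordinary $N^{-2}$.

We insert $\mathcal NY=\frac12k\cdot\partial(w+2n_1+3n_2+4n_3)$ in (\ref{Oj}) and move the derivative off $n_2$ and $n_3$. The part of $-4\Omega_4$ linear in $R$ and $r$ is then
\begin{equation}
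\Bigl\langle\frac{3\kappa n_3}{w^4}+\frac{a\,n_2}{2w^5}-\frac{4\sigma\kappa\,n_2}{w^7}\Bigr\rangle=\Bigl(\frac1{512}-\frac1{512}+\frac1{384}\Bigr)a\beta .
\end{equation}
We used $\kappa^2=0$ and the Gaussian means $a/2$ of $\sigma\kappa$ and $-\beta/2$ of $\kappa\ell$. Hence $\Omega$ contains $-a\beta/1536$, which is the last term of (\ref{seven}).

\subsection{The transgression}

Let $\RR_s$ be the full curvature of $\nabla^\Sigma+s\vartheta$. It is given by (\ref{gauss}) with $(sK,s\rho)$ in place of $(K,\rho)$. From $\ln\widehat A=-\frac1{48}\tr\RR^2+\frac1{5760}\tr\RR^4+\dots$ we have
\begin{equation}
\mathcal T=\int_0^1\dd s\,\widehat A(\RR_s)\left[-\frac{\tr(\vartheta\RR_s)}{24}+\frac{\tr(\vartheta\RR_s^3)}{1440}+\dots\right].
\end{equation}
Block multiplication gives
\begin{align}
\tr\RR_s^2&=\tr R^2-2s^2(\rho\rho-KRK),\qquad\tr(\vartheta\RR_s)=-2s\,K\rho,\nonumber\\
\tr(\vartheta\RR_s^3)&=-2s\,KR^2\rho+2s^3(K\rho)(\rho\rho+KRK),
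\end{align}
and (\ref{Tseven}) follows.

\begin{thebibliography}{99}
\bibitem{NS} A.~J.~Niemi and G.~W.~Semenoff, Phys.\ Rev.\ Lett.\ {\bf 51}, 2077 (1983); A.~N.~Redlich, Phys.\ Rev.\ Lett.\ {\bf 52}, 18 (1984).
\bibitem{ADM} L.~Alvarez-Gaum\'e, S.~Della Pietra and G.~W.~Moore, Annals Phys.\ {\bf 163}, 288 (1985).
\bibitem{KV1} M.~Kurkov and D.~Vassilevich, Phys.\ Rev.\ D {\bf 96}, 025011 (2017) [arXiv:1704.06736].
\bibitem{KV2} M.~Kurkov and D.~Vassilevich, JHEP {\bf 03}, 072 (2018) [arXiv:1801.02049].
\bibitem{IKV} A.~V.~Ivanov, M.~A.~Kurkov and D.~V.~Vassilevich, J.\ Phys.\ A {\bf 55}, 224004 (2022) [arXiv:2111.11493].
\bibitem{IV} A.~V.~Ivanov and D.~V.~Vassilevich, JHEP {\bf 09}, 250 (2022) [arXiv:2208.00476].
\bibitem{GS} P.~B.~Gilkey and L.~Smith, Commun.\ Pure Appl.\ Math.\ {\bf 36}, 85 (1983).
\bibitem{BSW} C.~G.~Beneventano, E.~M.~Santangelo and A.~Wipf, J.\ Phys.\ A {\bf 35}, 9343 (2002) [hep-th/0205199].
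\bibitem{Get} E.~Getzler, Commun.\ Math.\ Phys.\ {\bf 92}, 163 (1983); Topology {\bf 25}, 111 (1986).
\bibitem{Ponge} R.~Ponge, Commun.\ Math.\ Phys.\ {\bf 241}, 215 (2003).
\bibitem{BM} J.~Br\"uning and X.~Ma, Geom.\ Funct.\ Anal.\ {\bf 16}, 767 (2006).
\bibitem{GK} P.~Gilkey and K.~Kirsten, Lett.\ Math.\ Phys.\ {\bf 73}, 147 (2005) [math/0510152].
\bibitem{APS} M.~F.~Atiyah, V.~K.~Patodi and I.~M.~Singer, Math.\ Proc.\ Camb.\ Phil.\ Soc.\ {\bf 77}, 43 (1975); {\bf 78}, 405 (1975); {\bf 79}, 71 (1976).
\bibitem{BGM} C.~B\"ar, P.~Gauduchon and A.~Moroianu, Math.\ Z.\ {\bf 249}, 545 (2005).
\bibitem{BFK} D.~Burghelea, L.~Friedlander and T.~Kappeler, J.\ Funct.\ Anal.\ {\bf 107}, 34 (1992); G.~Grubb, {\it Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed.\ (Birkh\"auser, Boston, 1996).
\bibitem{LU} J.~M.~Lee and G.~Uhlmann, Commun.\ Pure Appl.\ Math.\ {\bf 42}, 1097 (1989).
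\bibitem{EGH} T.~Eguchi, P.~B.~Gilkey and A.~J.~Hanson, Phys.\ Rept.\ {\bf 66}, 213 (1980).
\bibitem{WD} A.~Wipf and S.~D\"urr, Nucl.\ Phys.\ B {\bf 443}, 201 (1995) [hep-th/9412018].
\bibitem{FOY} H.~Fukaya, T.~Onogi and S.~Yamaguchi, Phys.\ Rev.\ D {\bf 96}, 125004 (2017) [arXiv:1710.03379]; H.~Fukaya, M.~Furuta, S.~Matsuo, T.~Onogi, S.~Yamaguchi and M.~Yamashita, Commun.\ Math.\ Phys.\ {\bf 380}, 1295 (2020) [arXiv:1910.01987].
\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, J.\ Diff.\ Geom.\ {\bf 17}, 15 (1982).
\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, {\it Heat Kernels and Dirac Operators} (Springer, Berlin, 1992).
\bibitem{BF} J.-M.~Bismut and D.~S.~Freed, Commun.\ Math.\ Phys.\ {\bf 107}, 103 (1986).
\bibitem{Bunke} U.~Bunke, J.\ Diff.\ Geom.\ {\bf 41}, 397 (1995); J.~Br\"uning and M.~Lesch, Duke Math.\ J.\ {\bf 96}, 425 (1999) [dg-ga/9609001].
\end{thebibliography}
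\end{document}
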